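# Approximation Algorithms for Perishable Inventory Control with Lost Sales and Positive Lead Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic-review inventory control for a product with a fixed lifetime $K$, a replenishment lead time $L$, and lost sales. Worst-case guarantees are known when any two of these features are present but, to our knowledge, not when all three are. We prove such a guarantee for demands that are independent or, more generally, conditionally associated. A marginal-cost balancing policy costs at most $2+\rho$ times the optimum, and at most $3+\rho$ times the optimum if orders carry a setup cost. The explicit term $\rho$ is zero when the holding cost is a pure cost of capital. It is at most one when holding a unit for $L-1$ periods costs no more than outdating it. For independent demands without setup costs or discounting, we show that allowing early disposal yields a guarantee of $2+1/\sqrt2$ for all lifetimes, lead times and unit costs. Finally, we show that for policies that use only demand forecasts, the first result needs both a restriction on dependence and a term that grows with $\rho$.

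*Key words:* perishable inventory; lost sales; lead times; setup costs; approximation algorithms; associated demand

## 1. Introduction.

A grocer who orders fresh food faces three difficulties at once. Stock expires, orders take time to arrive, and a customer who finds an empty shelf buys elsewhere. An optimal order then depends on the stock of every age and on every outstanding order, so dynamic programming is impractical unless both the lifetime and the lead time are very short.

Policies with worst-case guarantees exist for each pair of these features. This paper treats the three together. Write $h$ and $w$ for the unit holding and outdating costs, $\beta$ for the discount factor and $T$ for the horizon, and let

$$
\rho=\frac{(L+K-1)\big(h-\frac{1-\beta}{\beta}w\big)^+}{Kh+w}\quad\text{if }K<T,\qquad \rho=0\quad\text{if }K\ge T. \tag{1}
$$

We make four contributions.

i) We prove that a marginal-cost balancing policy has a worst-case performance guarantee of $2+\rho$ under nonstationary, conditionally associated demand. The guarantee is two for every lifetime and lead time if $h\le\frac{1-\beta}{\beta}w$. It is at most three if $(L-1)h\le w$.

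ii) With a setup cost, we prove a guarantee of $3+\rho$. For nonperishable products, this gives a 3-approximation for lost-sales lot sizing with a lead time and nonstationary demand, which also appears to be new.

iii) When stock may be discarded early, we present a *clearing-balancing policy*. For independent demands without setup costs or discounting, its guarantee is $2+1/\sqrt2<2.71$, whatever the value of $\rho$.

iv) We prove two impossibility results for policies that use only demand forecasts and cannot discard. Under arbitrary correlation, they have no finite guarantee. Under associated demand, their guarantee must grow at least as $\sqrt\rho$.

The fixed-lifetime model goes back to Fries [6] and Nahmias [14], and the lost-sales model with a lead time to Karlin and Scarf [9]. Asymptotic optimality results for base-stock policies in perishable systems are given by Bu et al. [1]. For nonperishable lost-sales systems with stationary demand, uniform guarantees for simple policies have been obtained recently. Xin [16] treats i.i.d. demand without setup costs, and Hu [8] treats continuous review with Poisson demand and setup costs.

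Our work belongs to the line started by Levi et al. [11], who introduced marginal-cost accounting and dual balancing. Levi and Shi [12] introduced the randomized rule that we use for setup costs. For perishable products with zero lead time, Chao et al. [2] obtained a guarantee between two and three by weighting the two sides of the balance, a device we also use. Zhang et al. [18] added setup costs to that model and obtained a guarantee between three and four.

Three papers are closest to ours. Levi et al. [10] prove a guarantee of two for nonperishable products with lost sales, a lead time and no setup cost. We borrow their truncated inventory positions and the idea of charging lost sales to earlier lost sales of the benchmark. Chao et al. [3] treat perishable products with a lead time and order capacities under backlogging. The use of associated demand comes from their paper, which also employs a transient matching rule. Zhang, Ayer and White [17] treat zero lead time, and our comparison with the benchmark borrows their terms and loosely parallels their argument. They change the benchmark by an *imaginary operation* that exchanges old units for new ones, and then *match units dynamically*, revising the matching as stock expires. One of their sufficient conditions for a guarantee of two is $h\le\frac{1-\beta}{\beta}w$. We show that it remains sufficient at every lead time under associated demand.

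The difficulty in our model is that two policies can change places in both directions while an order is in transit. A policy gains stock relative to the other when it loses a sale, and falls behind when its stock expires. A direct comparison therefore bounds its lost sales by its own outdates and its outdates by its own lost sales. We break this circle by following the *offset* of a dynamic matching and pairing successive crossings of each level. Each order is classified by the last event that forced the offset across a critical level. This classification is unknown when the order is placed, but it is monotone in demand, and monotonicity is enough.

We formulate the model in §2, define the policy in §3, and prove its guarantee in §4. Early disposal is treated in §5. In §6 we discuss the demand assumption and the impossibility results, and §7 concludes. Proofs not given in the text are in the Appendix.

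## 2. Model Formulation.

**Notation**: Demands $D_1,\dots,D_T$ are nonnegative, exogenous and have finite means. The information available at the start of period $t$ is $\mathcal F_t$. It grows with $t$, includes $D_1,\dots,D_{t-1}$, and may include forecasts. The lifetime is $K\ge1$ and the lead time is $L\ge0$.

We index orders by their arrival periods. For $n=1,\dots,T$, *batch* $n$ has size $q_n\ge0$, is ordered at the start of period $n-L$, and can be sold in periods $n,\dots,n+K-1$. Thus ordering begins in period $1-L$, with an empty system. Let $Q_n=q_1+\dots+q_n$, with $Q_n=0$ for $n\le0$. For any sequence $x$, write $x_{[s]}=x_1+\dots+x_s$.

**System Dynamics**: In period $s$, batch $s$ arrives, demand is served oldest unit first (FIFO), unmet demand is lost, and what remains of batch $s-K+1$ is outdated. Let $S_s$ and $R_s$ be the cumulative numbers of units that have left the system after the demand and after the outdating of period $s$. Then $R_0=0$ and

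$$
S_s=\min\{R_{s-1}+D_s,\;Q_s\},\qquad R_s=\max\{S_s,\;Q_{s-K+1}\}. \tag{2}
$$

The lost sales, leftover stock and outdates of period $s$ are

$$
N_s=R_{s-1}+D_s-S_s,\qquad J_s=Q_s-S_s,\qquad O_s=R_s-S_s .
$$

**Cost Structure**: There is a setup cost $A\ge0$ per order, charged on delivery. The unit shortage, holding and outdating costs are $p,h,w\ge0$. Each unexpired unit left at the end of the horizon costs $v$, where $0\le v\le w$. We assume $h+v>0$, so that arbitrarily large orders are never free. Purchase costs are covered in §3.1.

**Optimality Criterion**: A policy chooses $q_n$ using $\mathcal F_{n-L}$ and, possibly, independent random numbers. With $\beta\in(0,1]$, its total cost is

$$
\mathscr C(\pi)=\sum_{s=1}^T\beta^{s-1}\big(A\,\mathbb 1(q_s>0)+pN_s+hJ_s+wO_s\big)+\beta^{T-1}v(J_T-O_T).
$$

Let $OPT=\inf_\pi \mathrm E[\mathscr C(\pi)]$.

A random vector $X$ is *associated* if $\mathrm{Cov}(f(X),g(X))\ge0$ for all bounded, coordinatewise nondecreasing functions $f$ and $g$ (Esary et al. [5]). By truncation, one of the two functions may be merely integrable.

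**Assumption 1.** *For every ordering period $t$, the conditional law of $(D_1,\dots,D_T)$ given $\mathcal F_t$ is associated with probability one.*

This holds for independent demands and for the common positively correlated models (see §6).

## 3. Marginal-Cost Balancing Policy.

### 3.1. Cost Transformation.

Suppose that each unit costs $\hat c$ on delivery, that the other unit costs are $\hat p,\hat h,\hat w$, and that final stock is salvaged at $\hat v$ in period $T+1$. Substitute the flow balance $q_s=D_s-N_s+J_s-(J_{s-1}-O_{s-1})$, with $J_0=O_0=0$. The total cost becomes $\mathscr C(\pi)+\hat c\sum_s\beta^{s-1}D_s$, where

$$
p=\hat p-\hat c,\qquad h=\hat h+(1-\beta)\hat c,\qquad w=\hat w+\beta\hat c,\qquad v=\beta(\hat c-\hat v).
$$

The added term is nonnegative and common to all policies. Our guarantees therefore carry over whenever these parameters satisfy the conditions of §2. In particular, $\rho=0$ if $\hat h=0$ and $\hat w\ge0$.

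### 3.2. Marginal-Cost Accounting Scheme.

For $u\ge n$, the part of batch $n$ left after the demand of period $u$ is

$$
J_{n,u}=\min\{q_n,\,(Q_n-S_u)^+\}.
$$

It vanishes for $u\ge n+K$, and $O_{n+K-1}=J_{n,n+K-1}$. Let $e_n=\min\{n+K-1,T\}$. Let $w_n=w$ if $n+K-1\le T$, and $w_n=v$ otherwise. The *marginal shortage cost* and *marginal overage cost* of batch $n$ are

$$
P_n=\beta^{n-1}pN_n,\qquad H_n=\sum_{u=n}^{e_n}\beta^{u-1}hJ_{n,u}+\beta^{e_n-1}w_nJ_{n,e_n}.
$$

With $A_n=\beta^{n-1}A$, we have $\mathscr C(\pi)=\sum_n\big(P_n+H_n+A_n\mathbb 1(q_n>0)\big)$.

**Lemma 1.** *For all $n$ and $s$, the quantities $(Q_n-R_s)^+$, $H_n$ and $P_n$ are continuous functions of $q_1,\dots,q_n$ and the demands, and do not depend on later orders. For fixed $q_1,\dots,q_n$, the first two are nonincreasing in each demand and the third is nondecreasing.*

Let $\mathcal G_n$ be generated by $\mathcal F_{n-L}$ and the random numbers used for batches $1,\dots,n-1$. Let $\bar P_n(q)$ and $\bar H_n(q)$ be the expectations of $P_n$ and $H_n$ given $\mathcal G_n$ when $q_n=q$. Both are continuous. Since $N_n=(R_{n-1}+D_n-Q_{n-1}-q)^+$, the function $\bar P_n$ decreases to zero. Also $\bar H_n(0)=0$, and $\bar H_n(q)\to\infty$ because $J_{n,u}\ge q-(D_n+\dots+D_u)$ and $h+w_n>0$.

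### 3.3. Algorithm.

The *marginal-cost balancing policy* $B$ has a weight $\kappa>0$. To choose batch $n$, it finds the smallest $\hat q$ with

$$
\bar P_n(\hat q)=\bar H_n(\hat q)/\kappa .
$$

*Case 1:* $\bar P_n(\hat q)\ge A_n$. Order $\hat q$, and put $Z_n=\bar P_n(\hat q)$.

*Case 2:* $\bar P_n(\hat q)<A_n$. Let $\tilde q$ be the smallest $q\ge\hat q$ with $\bar H_n(q)=\kappa A_n$, so that $\bar P_n(\tilde q)<A_n$. Order $\tilde q$ with probability

$$
\alpha=\frac{\bar P_n(0)}{\bar P_n(0)+A_n-\bar P_n(\tilde q)},
$$

and otherwise order nothing. Put $Z_n=\alpha A_n$. The choice of $\alpha$ gives

$$
\alpha\bar P_n(\tilde q)+(1-\alpha)\bar P_n(0)=\alpha\bar H_n(\tilde q)/\kappa=\alpha A_n=Z_n. \tag{3}
$$

If $A=0$, only Case 1 occurs and the policy is deterministic.

Each decision requires at most two scalar equations. Their terms are expectations of functions of at most $L+K$ future demands, and (2) evaluates these functions in $O(L+K)$ operations per demand path. As is usual for balancing policies, we analyze the policy with exact expectations.

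## 4. Worst-Case Analysis.

Fix an arbitrary *benchmark* policy. By conditioning on its random numbers, we may assume that it is deterministic. Starred variables refer to the benchmark and unstarred variables to $B$. We partition the batches in §4.1, match units on each sample path in §4.2, and take expectations in §4.3.

### 4.1. A Monotone Partition of the Orders.

Define

$$
\Delta_n=Q_n-Q_n^*,\qquad \delta_s=R_s-R_s^*,\qquad a_s=Q_{s-K+1}-R_s^*,\qquad b_s=Q_s-R_s^* .
$$

By (2) applied to both systems,

$$
a_s\le\delta_s\le b_s,\qquad a_s\le\Delta_{s-K+1},\qquad b_s\ge\Delta_s. \tag{4}
$$

Let $Y_{n,s}=(Q_n^*-R_s^*)^+$ be the number of units in the benchmark's first $n$ batches that have not left the system by the end of period $s$. Let $U_{n,s}=R_s$ if $s<n-L$, and $U_{n,s}=Q_s$ otherwise. With $r_n=\min\{n+K-2,T\}$, define the threshold

$$
\theta_n=\min_{0\le s<n}\;\max\Big\{U_{n,s}+Y_{n,s},\;\max_{s<r\le r_n}\big(Q_{r-K+1}+Y_{n,r}\big)\Big\}, \tag{5}
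$$

where an empty inner maximum is omitted. Put

$$
\mathscr T_P=\{n:Q_n\ge\theta_n\},\qquad \mathscr T_H=\{n:Q_n<\theta_n\},\qquad \mathscr T_A=\{n:Q_{n-1}<\theta_n\le Q_n\}.
$$

Informally, $n\in\mathscr T_P$ if there is a period $s$ at which $B$ is sure to have at least as much of its first $n$ batches left as the benchmark, and no later expiry of an earlier batch of $B$ can undo this lead. We will charge the benchmark for shortages in $\mathscr T_P$, overage in $\mathscr T_H$, and setups in $\mathscr T_A$.

**Lemma 2.**

*(i) Given $\mathcal G_n$, the threshold $\theta_n$ is a nonincreasing function of the demands and does not depend on $q_n$.*

*(ii) If $n\in\mathscr T_P$, there is $\sigma_n\in[0,n-1]$ such that $\delta_{\sigma_n}\le\Delta_n$, and $a_r\le\Delta_n$ for $\sigma_n<r<n$.*

*(iii) If $n\in\mathscr T_H$, there is $\sigma_n\in[(n-L-1)^+,r_n]$ such that $\delta_{\sigma_n}>\Delta_n$, and $b_s>\Delta_n$ for $\sigma_n<s<n$. If $\sigma_n\ge n$, then also $a_{\sigma_n}>\Delta_n$.*

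*Proof.* (i) Every $U_{n,s}$ and $Q_{r-K+1}$ in (5) is determined by $\mathcal G_n$, because $s\le n-1$, $r-K+1\le n-1$, and $R_s$ appears only for $s<n-L$. The orders $q_1^*,\dots,q_n^*$ are also determined by $\mathcal G_n$. By Lemma 1, each $Y_{n,s}$ is then a nonincreasing function of the demands.

(ii) Let $\sigma_n$ attain the minimum in (5). All terms of the corresponding maximum are at most $Q_n$. The claims follow from $U_{n,s}\ge R_s$ and $Y_{n,s}\ge Q_n^*-R_s^*$.

(iii) Let $s_0=(n-L-1)^+$. Let $\sigma_n$ be the last $r\in(s_0,r_n]$ with $Q_{r-K+1}+Y_{n,r}>Q_n$, and let $\sigma_n=s_0$ if there is none.

If $\sigma_n>s_0$, the defining inequality forces $Y_{n,\sigma_n}>0$ and so reads $a_{\sigma_n}>\Delta_n$. Then $\delta_{\sigma_n}>\Delta_n$ by (4). This covers the case $\sigma_n\ge n$.

Now let $\sigma_n\le s<n$. All terms of the inner maximum in (5) are at most $Q_n$. Since $\theta_n>Q_n$ and $R_s^*\le Q_n^*$, we get $U_{n,s}-R_s^*>\Delta_n$. For $s>\sigma_n$ we have $U_{n,s}=Q_s$, so $b_s>\Delta_n$. For $s=\sigma_n=s_0$ we have $U_{n,s}=R_s$, so $\delta_{\sigma_n}>\Delta_n$. ∎

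**Lemma 3.** *For every $u$, $\;|\mathscr T_A\cap[1,u]|\le\sum_{n\le u}\mathbb 1(q_n^*>0)$.*

*Proof.* We claim that $\theta_n\le Q_{n-1}$ if $q_n^*=0$ and either $n=1$ or $n-1\in\mathscr T_P$.

For $n=1$, all terms in (5) vanish. For $n>1$, use in (5) an index $s$ that attains $\theta_{n-1}$. We have $Y_{n,r}=Y_{n-1,r}$ for all $r$, and $U_{n,s}\le U_{n-1,s}$. The only possible new term has $r=n+K-2$, and it equals $Q_{n-1}$ because $R^*_{n+K-2}\ge Q^*_{n-1}=Q_n^*$. Hence $\theta_n\le\max\{\theta_{n-1},Q_{n-1}\}=Q_{n-1}$.

The conclusion of the claim places $n$ in $\mathscr T_P\setminus\mathscr T_A$. Also $\mathscr T_A\subseteq\mathscr T_P$. Let $n\in\mathscr T_A$, and let $n'$ be the preceding element of $\mathscr T_A$, or zero if there is none. By induction on the claim, the benchmark must have a positive batch in $(n',n]$. These intervals are disjoint. ∎

### 4.2. A Dynamic Unit-Matching Scheme and an Imaginary Operation.

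Number the units of each system in their order of arrival, as in [11, 13]. At the end of period $s$, match unit $x$ of $B$ with unit $x-\delta_s$ of the benchmark. These two units have the same position in the issuing order. The offset $\delta_s$ starts at zero and satisfies

$$
\delta_s-\delta_{s-1}=N_s^*-N_s-O_s^*+O_s .
$$

We interpolate it by a continuous path that makes four monotone *moves* in period $s$: up by $N_s^*$, down by $N_s$, down by $O_s^*$, and up by $O_s$, in this order. We name the moves accordingly. The instant after the second move is the *middle* of the period, where the path equals $S_s-S_s^*$. By (2) and (4):

- A nonzero $N$-move in period $s$ ends at $Q_s-S_s^*\ge b_s\ge\Delta_s$.
- A nonzero $O$-move in period $s$ ends at $a_s\le\Delta_{s-K+1}$.

Ignore the finitely many levels at which a move starts or ends. The crossings of any other level alternate in direction. The *predecessor* of a crossing is the previous crossing of the same level, if there is one. Distinct crossings have distinct predecessors.

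Each crossing made by an $O^*$-move represents a unit that the benchmark outdates. Our imaginary operation puts this unit back in the benchmark's stock until the level is next crossed, but for at most $L+K-1$ further periods. This is an accounting device and does not change the starred variables. The *imaginary stock* $G_u$ is thus the measure of the set of levels whose last crossing before the middle of period $u$ was made by an $O^*$-move in a period $s\ge u-(L+K-1)$.

**Lemma 4.**

*(i) If $n\in\mathscr T_P$, every crossing made by the $N$-move of period $n$ has a predecessor made by an $N^*$-move.*

*(ii) Let $n\in\mathscr T_H$, $u\ge n$, $u>\sigma_n$ and $J_{n,u}>0$. If the path is below a level $z<\Delta_n$ at some instant of period $u$, then $z$ has been crossed, and its last crossing before that instant was made by an $O^*$-move after period $\sigma_n$.*

*Proof.* (i) The level $z$ being crossed exceeds $\Delta_n$. By Lemma 2(ii), the path is below $z$ at the end of period $\sigma_n$. So the predecessor exists, is upward, and occurs after that period. An $O$-move in a period $r\in(\sigma_n,n)$ ends at $a_r\le\Delta_n$ and cannot cross $z$. The $O$-move of period $n$ comes too late. Only $N^*$-moves remain.

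(ii) By Lemma 2(iii), the path is above $z$ at the end of period $\sigma_n$. So the last crossing exists, is downward, and occurs after that period. An $N$-move in a period $s\in(\sigma_n,n)$ ends at or above $b_s>\Delta_n$ and cannot cross $z$. For $n\le s\le u$, the condition $J_{n,u}>0$ gives $S_s\le S_u<Q_n\le Q_s$, so $N_s=0$. Only $O^*$-moves remain. ∎

Let $J_u^H$ and $O_u^H$ be the parts of $J_u$ and $O_u$ that belong to batches in $\mathscr T_H$. Let $\Gamma_u=O^*_{[u]}-O^H_{[u]}$, with $\Gamma_0=0$.

**Lemma 5.** *On every sample path and for every $u$:*

*(i) $\sum_{n\in\mathscr T_P,\,n\le u}N_n\le N^*_{[u]}$ and $\Gamma_u\ge0$;*

*(ii) $G_u\le\Gamma_{u-1}$ and $G_u\le\sum_{u-(L+K-1)\le s<u}O_s^*$;*

*(iii) $J_u^H\le J_u^*+G_u$.*

*Proof.* A move of length $\ell$ crosses a set of levels of measure $\ell$. We may therefore count crossings at each level and integrate over levels.

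(i) The first inequality follows from Lemma 4(i). Next, suppose that a batch $n\in\mathscr T_H$ has outdates in period $s=n+K-1$. Then $s>\sigma_n$ and $J_{n,s}>0$, and the $O$-move of period $s$ crosses only levels below $\Delta_n$. By Lemma 4(ii), each of these crossings has a predecessor made by an $O^*$-move. Hence $\Gamma_u\ge0$.

(ii) A crossing counted in $G_u$ occurs before period $u$ and is not the predecessor of any crossing made before period $u$. It was therefore not used in (i) to cover $O^H_{[u-1]}$, which gives the first bound. The second holds by definition.

(iii) We show by induction on $n\le u$ that

$$
V_n:=\sum_{m\in\mathscr T_H,\;m\le n}J_{m,u}\;\le\;(Q_n^*-S_u^*)^++G_u . \tag{6}
$$

This is trivial for $n\le0$. If $n\notin\mathscr T_H$ or $J_{n,u}=0$, it follows from the case $n-1$. Otherwise $n\ge u-K+1$, and there are two cases.

First, suppose $\sigma_n<u$. Periods after $\sigma_n$ have index at least $n-L\ge u-(L+K-1)$. By Lemma 4(ii), every level $z$ with $S_u-S_u^*<z<\Delta_n$ is counted in $G_u$. Therefore

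$$
V_n\le Q_n-S_u=(Q_n^*-S_u^*)+\Delta_n-(S_u-S_u^*)\le(Q_n^*-S_u^*)^++G_u .
$$

Second, suppose $\sigma_n\ge u$, and let $m=\sigma_n-K+1\le n-1$. The inequality $a_{\sigma_n}>\Delta_n$ gives

$$
Q_n-Q_m<Q_n^*-R_{\sigma_n}^*\le Q_n^*-\max\{Q_m^*,S_u^*\}.
$$

Using (6) for $m$, we obtain $V_n\le V_m+Q_n-Q_m\le Q_n^*-S_u^*+G_u$.

Taking $n=u$ in (6) completes the proof. ∎

**Example 1.** Let $K=2$, $L=1$ and $T=3$, and consider a path with no demand. The benchmark receives one unit in period 1, and $B$ receives half a unit in period 2. Then $\theta_2=1$, so $2\in\mathscr T_H$. The offset falls from $0$ to $-1$ when the benchmark's unit expires in period 2. This creates the imaginary stock $G_3=1$, which covers the stock of $B$ in period 3. When that stock expires, the offset rises to $-1/2$, and these crossings are paired with half of the benchmark's outdate.

### 4.3. Worst-Case Performance Guarantee.

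We first convert the quantity bounds into cost bounds.

**Lemma 6.** *On every sample path,*

$$
\sum_{n\in\mathscr T_P}P_n\le\sum_nP_n^*,\qquad \sum_{n\in\mathscr T_A}A_n\le\sum_nA_n\mathbb 1(q_n^*>0),\qquad \sum_{n\in\mathscr T_H}H_n\le(1+\rho)\sum_nH_n^* .
$$

*Proof.* The first two bounds follow from Lemmas 5(i) and 3 by summation by parts, since $\beta^{n-1}$ is nonincreasing.

For the third, Lemma 5 gives $(J_T^H-O_T^H)-(J_T^*-O_T^*)\le\Gamma_T$. Consequently,

$$
\sum_{n\in\mathscr T_H}H_n-\sum_nH_n^*\le h\sum_u\beta^{u-1}G_u-w\sum_u\beta^{u-1}(\Gamma_u-\Gamma_{u-1})+\beta^{T-1}v\Gamma_T .
$$

Summation by parts gives

$$
\sum_u\beta^{u-1}(\Gamma_u-\Gamma_{u-1})=\beta^{T-1}\Gamma_T+\frac{1-\beta}{\beta}\sum_u\beta^{u-1}\Gamma_{u-1}.
$$

Put $h_0=(h-\frac{1-\beta}{\beta}w)^+$. Using $v\le w$, $\Gamma_T\ge0$ and Lemma 5(ii), we get

$$
\sum_{n\in\mathscr T_H}H_n-\sum_nH_n^*\le h_0\sum_u\beta^{u-1}G_u\le h_0(L+K-1)\sum_s\beta^{s-1}O_s^* .
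$$

If $K\ge T$, nothing is outdated before period $T$, so every $G_u$ is zero. Otherwise, note that each outdated unit has paid for $K$ periods of holding. Thus $\sum_nH_n^*\ge(Kh+w)\sum_s\beta^{s-1}O_s^*$, and the bound follows from (1). ∎

The next lemma is the only place where the demand assumption is used.

**Lemma 7.** *Under Assumption 1, for every $\kappa>0$,*

$$
\mathrm E[\mathscr C(B)]\le\big(1+\kappa+\mathbb 1(A>0)\big)\,\mathrm E\Big[\sum_{n\in\mathscr T_P}P_n+\frac1\kappa\sum_{n\in\mathscr T_H}H_n+\sum_{n\in\mathscr T_A}A_n\Big].
$$

*Proof.* Given $\mathcal G_n$, batch $n$ has expected shortage cost $Z_n$ and expected overage cost $\kappa Z_n$. Its expected setup cost is at most $Z_n\mathbb 1(A>0)$. It suffices to show that

$$
\Lambda_n:=\mathrm E\big[P_n\mathbb 1(n\in\mathscr T_P)+\kappa^{-1}H_n\mathbb 1(n\in\mathscr T_H)+A_n\mathbb 1(n\in\mathscr T_A)\,\big|\,\mathcal G_n\big]\ge Z_n .
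$$

The policy's random numbers are independent of the demand and information process, so demand is associated given $\mathcal G_n$. Let $\varphi(q)=\Pr(\theta_n\le Q_{n-1}+q\mid\mathcal G_n)$.

Fix $q_n=q$. By Lemmas 1 and 2(i), $P_n$ and $\mathbb 1(n\in\mathscr T_P)$ are both nondecreasing in the demands. Likewise, $H_n$ and $\mathbb 1(n\in\mathscr T_H)$ are both nonincreasing. By association, the expectation defining $\Lambda_n$, evaluated at $q_n=q$, is at least

$$
\bar P_n(q)\varphi(q)+\kappa^{-1}\bar H_n(q)\big(1-\varphi(q)\big)+A_n\big(\varphi(q)-\varphi(0)\big).
$$

In Case 1, the first two terms sum to $Z_n$ and the third is nonnegative. In Case 2, we average over $q\in\{0,\tilde q\}$ and use (3) and $\varphi(\tilde q)\ge\varphi(0)$:

$$
\begin{aligned}
\Lambda_n&\ge\alpha\bar P_n(\tilde q)\varphi(\tilde q)+(1-\alpha)\bar P_n(0)\varphi(0)+Z_n\big(1-\varphi(\tilde q)\big)+Z_n\big(\varphi(\tilde q)-\varphi(0)\big)\\
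&\ge Z_n\varphi(0)+Z_n\big(1-\varphi(0)\big)=Z_n. \qquad∎
\end{aligned}
$$

Our main theorem follows.

**Theorem 1.** *Under Assumption 1, policy $B$ with $\kappa=1+\rho$ satisfies*

$$
\mathrm E[\mathscr C(B)]\le(2+\rho)\,OPT\quad\text{if }A=0,\qquad \mathrm E[\mathscr C(B)]\le(3+\rho)\,OPT\quad\text{if }A>0 .
$$

*Proof.* By Lemma 6, the expectation on the right side of Lemma 7 is at most the expected cost of the benchmark. The benchmark was arbitrary, and $B$ does not depend on it. ∎

Reading off (1) gives the following special cases.

**Corollary 1.** *Suppose Assumption 1 holds.*

*(i) If $h\le\frac{1-\beta}{\beta}w$, or if the product is nonperishable, the guarantee is two without setup costs and three with them.*

*(ii) If $(L-1)h\le w$, and in particular if $L=1$, the guarantee is at most three without setup costs and at most four with them.*

**Remark 1.** By §3.1, $w$ includes the purchase price. The condition in (ii) can fail only if holding a unit for one lead time costs more than writing it off.

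## 5. Clearing-Balancing Policy.

The term $\rho$ arises because expiry can rid the benchmark of a surplus that $B$ then carries for a whole lead time. We now show that $\rho$ can be replaced by an absolute constant if stock may be discarded, an option also considered by Chen et al. [4].

In this section $A=0$, $\beta=1$ and $h>0$. Demands are independent but need not be identically distributed, and $\mathcal F_t$ consists of past demands. A policy may discard any leftover stock at the end of a period at unit cost $w$, and may issue units in any order. Let $OPT_d$ be the optimal expected cost over this larger class.

The *clearing-balancing policy* $CB$ is defined as follows. Let $M=\max\{1,\lceil\sqrt2\,w/h\rceil\}$, and draw a residue modulo $M$ uniformly before the first order. The periods $s<T$ with this residue are *clearing periods*, at whose end all stock on hand is discarded. They divide the horizon into cycles, each of which starts with no stock on hand. Each cycle is thus an instance of the model of §2, with terminal cost $w$, or $v$ for the last cycle. In each cycle, $CB$ applies policy $B$ with $\kappa=1+1/\sqrt2$. Orders are still placed $L$ periods ahead, possibly during an earlier cycle.

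**Theorem 2.** *In the setting of this section, $\mathrm E[\mathscr C(CB)]\le(2+1/\sqrt2)\,OPT_d$ for all $K$, $L$, $T$ and all unit costs.*

The proof uses a second imaginary operation. At the start of each cycle, the stock of the comparison policy is exchanged for fresh units. Their number is not known a lead time in advance, but independence lets us resample it.

**Remark 2.** Suppose that disposal is forbidden but the issuing order is a decision. Run $CB$ with $w$ replaced by $w+Kh$. Set cleared units aside, and use them only for demand that would otherwise be lost. Each such unit costs at most $w+Kh$ from then on. For a policy that never discards, the replacement of $w$ at most doubles the cost, since each outdated unit has already paid $Kh$ for holding. This gives a guarantee of $4+\sqrt2$ against all ordering and issuing policies.

## 6. Sufficient Conditions and Limits of the Guarantee.

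We first record standard cases in which Assumption 1 holds; compare Chao et al. [3].

**Proposition 1.** *Assumption 1 holds if, given each $\mathcal F_t$, the demands are nondecreasing functions of independent random variables, or of a Gaussian vector with nonnegative covariances.*

*Proof.* Independent random variables are associated, and so are nondecreasing functions of associated variables [5]. A Gaussian vector with nonnegative covariances is associated [15]. ∎

The first case covers demands that are independent given the current forecasts, and autoregressive demands with nonnegative coefficients. It also covers demands modulated by an observed, stochastically monotone Markov chain, when demand is stochastically increasing in the state. The second case covers lognormal forecast evolution with nonnegatively correlated updates.

Call a policy *forecast-based* if it depends on the information process only through the conditional demand distributions observed so far. Such a policy knows the joint law of future demand, but not what signals will arrive later. Policy $B$ is of this kind, as are the balancing policies cited in §1. The next result concerns the model of §2 with $A=0$, and it allows randomization.

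**Proposition 2.**

*(i) Without Assumption 1, no forecast-based policy has a finite worst-case guarantee, even if $L=1$ and $\rho=0$.*

*(ii) For every integer $m\ge2$ and every forecast-based policy, there is an instance satisfying Assumption 1, with $\rho=m^2/2$, on which the policy costs at least $(m/12)\,OPT$.*

## 7. Conclusions.

We have shown that marginal-cost balancing retains a worst-case guarantee when perishability, lost sales and a lead time occur together, with or without setup costs. The analysis uses devices resembling the imaginary operation and dynamic matching of Zhang, Ayer and White, in a setting in which the relative position of two policies is unknown at the time of ordering. The main new ingredients are the threshold (5), which is monotone in demand, and the pairing of level crossings, which separates lost sales from outdates.

We have not obtained an absolute constant when FIFO is mandatory, disposal is forbidden, and $Lh$ is much larger than $Kh+w$. In that regime, the best guarantee of a forecast-based policy lies between order $\sqrt\rho$ and order $\rho$. Closing this gap and adding order capacities are natural next questions.

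## References

[1] Bu J, Gong X, Chao X (2023) Asymptotic optimality of base-stock policies for perishable inventory systems. *Management Sci.* 69(2).

[2] Chao X, Gong X, Shi C, Zhang H (2015) Approximation algorithms for perishable inventory systems. *Oper. Res.* 63(3):585–601.

[3] Chao X, Gong X, Shi C, Yang C, Zhang H, Zhou SX (2018) Approximation algorithms for capacitated perishable inventory systems with positive lead times. *Management Sci.* 64(11):5038–5061.

[4] Chen X, Pang Z, Pan L (2014) Coordinating inventory control and pricing strategies for perishable products. *Oper. Res.* 62(2).

[5] Esary JD, Proschan F, Walkup DW (1967) Association of random variables, with applications. *Ann. Math. Statist.* 38(5):1466–1474.

[6] Fries BE (1975) Optimal ordering policy for a perishable commodity with fixed lifetime. *Oper. Res.* 23(1):46–61.

[7] Harrison JM (1985) *Brownian Motion and Stochastic Flow Systems* (Wiley).

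[8] Hu M (2026) A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

[9] Karlin S, Scarf H (1958) Inventory models of the Arrow-Harris-Marschak type with time lag. *Studies in the Mathematical Theory of Inventory and Production* (Stanford University Press), 155–178.

[10] Levi R, Janakiraman G, Nagarajan M (2008) A 2-approximation algorithm for stochastic inventory control models with lost sales. *Math. Oper. Res.* 33(2):351–374.

[11] Levi R, Pál M, Roundy RO, Shmoys DB (2007) Approximation algorithms for stochastic inventory control models. *Math. Oper. Res.* 32(2):284–302.

[12] Levi R, Shi C (2013) Approximation algorithms for the stochastic lot-sizing problem with order lead times. *Oper. Res.* 61(3).

[13] Muharremoglu A, Tsitsiklis JN (2008) A single-unit decomposition approach to multiechelon inventory systems. *Oper. Res.* 56(5).

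[14] Nahmias S (1975) Optimal ordering policies for perishable inventory, II. *Oper. Res.* 23(4):735–749.

[15] Pitt LD (1982) Positively correlated normal variables are associated. *Ann. Probab.* 10(2):496–499.

[16] Xin L (2026) Capped base-stock policies: A 2.33-approximation. Preprint.

[17] Zhang C, Ayer T, White CC III (2016) 2-approximation algorithms for perishable inventory control when FIFO is an optimal issuing policy. arXiv:1605.01442.

[18] Zhang H, Shi C, Chao X (2016) Approximation algorithms for perishable inventory systems with setup costs. *Oper. Res.* 64(2).

## Appendix.

**Proof of Lemma 1.** Put $S'_s=\min\{S_s,Q_n\}$ and $R'_s=\min\{R_s,Q_n\}$. Taking the minimum with $Q_n$ in (2) gives

$$
S'_s=\min\{R'_{s-1}+D_s,\;Q_{\min\{s,n\}}\},\qquad R'_s=\max\{S'_s,\;Q_{\min\{s-K+1,n\}}\}.
$$

By induction, $S'_s$ and $R'_s$ are continuous functions of $q_1,\dots,q_n$ and the demands, and are nondecreasing in each demand. The claims follow from $(Q_n-R_s)^+=Q_n-R'_s$, from $J_{n,u}=\min\{q_n,Q_n-S'_u\}$, and from $N_n=(R'_{n-1}+D_n-Q_n)^+$. ∎

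**Proof of Theorem 2.** Let $\pi$ be any policy of the larger class with finite expected cost. Write $q_s^\pi$, $N_s^\pi$ and $J_s^\pi$ for its batches, lost sales and leftover stock. Let $X_s$ be the amount it outdates or discards at the end of period $s$, and let $I_s=J_s^\pi-X_s$. Whatever its issuing rule,

$$
J_s^\pi=I_{s-1}+q_s^\pi-D_s+N_s^\pi,\qquad 0\le I_s\le\sum_{s-K+1<n\le s}q_n^\pi . \tag{7}
$$

*Step 1: a benchmark for one cycle.* Fix the clearing periods and a cycle $\{i+1,\dots,j\}$. Run $\pi$ on an independent copy of $(D_1,\dots,D_i)$ followed by the true demands of the cycle. By independence, this run has the same law as the true run of $\pi$ through period $j$. In Steps 1–3, the variables of $\pi$ refer to this run.

Condition on the copy and on the random numbers of $\pi$, so that $I_i$ is a constant. Define $q^*_{i+1}=I_i+q^\pi_{i+1}$, and $q_n^*=q_n^\pi$ for $i+1<n\le j$. Each $q_n^*$ depends only on $D_{i+1},\dots,D_{n-L-1}$. These orders, with FIFO issuing and no early disposal, therefore form an admissible benchmark for the cycle.

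*Step 2: comparison of the benchmark with $\pi$.* We verify a form of the minimality of two-sided reflection (compare Harrison [7]). Renumber the cycle as $1,\dots,\ell$, and take all cumulative sums within it. Flow balance gives

$$
J_s^*-J_s^\pi=\big(N^*_{[s]}-N^\pi_{[s]}\big)+\big(X_{[s-1]}-O^*_{[s-1]}\big). \tag{8}
$$

We also have $I_s\le Q_s^*-Q^*_{s-K+1}$. This follows from (7) if $s\ge K$, and from $I_s\le Q_s^*$ otherwise.

We show by induction that $N^*_{[s]}\le N^\pi_{[s]}$ and $O^*_{[s]}\le X_{[s]}$. Assume both hold for $s-1$. The first persists if $N_s^*=0$. If $N_s^*>0$, then $J_s^*=0$, and it follows from (8). The second persists if $O_s^*=0$. If $O_s^*>0$, then $J_s^*-O_s^*=Q_s^*-Q^*_{s-K+1}\ge I_s$, so (8) gives

$$
0\le\big(N^*_{[s]}-N^\pi_{[s]}\big)+\big(X_{[s]}-O^*_{[s]}\big)\le X_{[s]}-O^*_{[s]} .
$$

This completes the induction. By (8) again, $J_s^*+O^*_{[s-1]}\le J_s^\pi+X_{[s-1]}$.

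*Step 3: comparison of $CB$ with $\pi$ in the cycle.* Combining Step 2 with Lemma 5 yields

$$
\sum_{n\in\mathscr T_P}N_n\le N^\pi_{[\ell]},\qquad O^H_{[s]}\le X_{[s]},\qquad J_s^H+O^H_{[s-1]}\le J_s^\pi+X_{[s-1]} .
$$

Let $v'\in\{v,w\}$ be the terminal cost of the cycle. Since $v'\le w$,

$$
\begin{aligned}
\sum_{n\in\mathscr T_H}H_n&=h\sum_sJ_s^H+(w-v')O^H_{[\ell]}+v'\big(J_\ell^H+O^H_{[\ell-1]}\big)\\
&\le h\sum_sJ_s^\pi+wX_{[\ell]}+v'I_\ell+h\sum_s(\ell-s)X_s .
\end{aligned}
$$

*Step 4: summation over cycles.* Take expectations. The terms on the right become the corresponding expectations in the true run of $\pi$, which does not depend on the clearing periods. Now sum over cycles and average over the residue. Each $s<T$ is a clearing period with probability $1/M$, and $I_s\le J_s^\pi$. The mean distance from a given period to the end of its cycle is at most $(M-1)/2$. The expected overage cost of all batches in the sets $\mathscr T_H$ is therefore at most

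$$
\Big(h+\frac wM\Big)\sum_{s=1}^T\mathrm E[J_s^\pi]+\Big(w+\frac{h(M-1)}2\Big)\sum_{s=1}^T\mathrm E[X_s]+v\,\mathrm E[I_T].
$$

The choice of $M$ gives $w/M\le h/\sqrt2$ and $h(M-1)/2\le w/\sqrt2$. So this expression is at most $\kappa$ times the expected holding, outdating, disposal and terminal cost of $\pi$. By Step 3, the expected shortage cost in the sets $\mathscr T_P$ is at most that of $\pi$. Applying Lemma 7 in each cycle gives $\mathrm E[\mathscr C(CB)]\le(1+\kappa)\mathrm E[\mathscr C(\pi)]$. ∎

**Proof of Proposition 2.** In each part we take $\beta=1$ and use two instances with the same costs and demand law. In both, nothing is known when batch 1 is ordered. In the *informed* instance, all demands are revealed just before batch 2 is ordered. In the *uninformed* instance, only past demands are observed. A forecast-based policy has the same distribution of $q_1$ in the two instances.

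(i) Let $0<\varepsilon\le1/2$, $T=2$, $L=1$, $K\ge2$, $h=0$, $w=v=1$ and $p=\varepsilon^2$. The pair $(D_1,D_2)$ equals $(0,0)$ with probability $\varepsilon^3$, equals $(1,0)$ with probability $\varepsilon^2$, and equals $(0,1)$ otherwise.

In the informed instance, the orders $q_1=0$ and $q_2=D_2$ cost $\varepsilon^4$. Any $q_1\ge1/2$ costs at least $\varepsilon^3/2$.

In the uninformed instance, the orders $q_1=1$ and $q_2=0$ cost $\varepsilon^3$. Suppose $q_1<1/2$, and note that $q_2$ is chosen before $D_1$ is seen. If $q_2\ge1/4$, the outcome $(1,0)$ contributes at least $\varepsilon^2/4$ to the expected cost. Otherwise, the outcome $(0,1)$ contributes at least $\varepsilon^2/8$.

One of the events $q_1\ge1/2$ and $q_1<1/2$ has probability at least $1/2$. On one of the two instances, the policy therefore costs at least $OPT/(16\varepsilon)$, and its cost is positive. Let $\varepsilon\to0$.

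(ii) Let $K=2$, $T=m^2$, $L=T-1$, $h=1$, $w=v=0$ and $p=m^2$, so that $\rho=m^2/2$. Let $D_1$ be $0$ or $1$ with equal probability, let $D_2=m$, and let $D_s=m^2$ for $s\ge3$. Only one demand is random, so Assumption 1 holds in both instances.

In the informed instance, ordering $q_1=1$, $q_2=m-1+D_1$ and $q_s=D_s$ for $s\ge3$ costs $1/2$. Any $q_1>m/2$ costs at least $(m-1)/2$ in the first period.

In the uninformed instance, ordering $q_1=m+1$, $q_2=0$ and $q_s=D_s$ for $s\ge3$ costs $m+1$. Suppose $q_1\le m/2$. All orders are placed before $D_1$ is seen, so we may condition on them. Use a superscript for the value of $D_1$. Flow balance and $J_s^1\ge0$ give

$$
J_s^0\ge1-N^1_{[s]}-O^0_{[s-1]} .
$$

There are three cases.

- If $N^1_{[T]}\ge1/2$, the expected shortage cost is at least $m^2/4$.
- If some $O_s^0>0$, then $s\ge3$ because $q_1<D_2$. Hence $J^0_{s-1}>D_s=m^2$, and the expected holding cost is at least $m^2/2$.
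- Otherwise $J_s^0\ge1/2$ for every $s$, and the expected holding cost is at least $T/4=m^2/4$.

One of the events $q_1>m/2$ and $q_1\le m/2$ has probability at least $1/2$. On one of the two instances, the ratio of the policy's cost to $OPT$ is therefore at least

$$
\min\Big\{\frac{m-1}{2},\;\frac{m^2}{8(m+1)}\Big\}\ge\frac m{12}. \qquad∎
$$
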